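# Localization and Tunneling for a Quantum Particle Coupled Linearly to a Harmonic Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the semiclassical limit of a particle on a ring coupled linearly to a harmonic oscillator, a system in which an integrable island borders a chaotic sea. For every coupling strength and ring length, and for all values of the effective Planck constant $h$ outside a superpolynomially small set, we prove that every eigenstate is exponentially localized either on one torus of the island or outside the island. We determine the exact exponent with which a regular eigenstate tunnels into the non-interaction region. We also prove, with no exceptional values of $h$, that avoided crossings that mix regular and chaotic states are sharper than any power of $h$.

PACS: 05.45.Mt, 03.65.Sq, 03.65.Xp

Keywords: quantum chaos, mixed dynamics, Percival's conjecture, dynamical tunneling, avoided level crossings

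**When regular and chaotic motion coexist, each quantum eigenstate is expected to choose one or the other, with the two families connected only by tunneling. Computations support this picture, but proofs are scarce and usually leave out a sparse family of states. Here we treat a particle coupled to an oscillator along part of a ring. Apart from very narrow windows of Planck's constant, we show that all of its eigenstates make this choice, and we give a closed formula for the tunneling exponent. The argument needs no information about the dynamics in the chaotic sea.**

## I. Introduction

Percival [1] conjectured that the eigenstates of a mixed system split semiclassically into regular and irregular families. Mainiero and Porter [2] tested this picture numerically for the particle–oscillator system of De Bièvre, Parris, and Silvius [3]. They found Husimi structures that are exchanged at sharp avoided crossings and mixed at broad ones, with more mixing as the ring lengthens. They also asked for rigorous results on such systems.

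Rigorous work on other systems includes quantum ergodicity on an ergodic component [4,5] and partial concentration on KAM tori [6]. The closest result is that of Gomes [7], who proved Percival's conjecture for the mushroom billiard. It holds for almost every stalk length and a density-one set of eigenfunctions, uses ergodicity of the sea, and gives no rate. Li and Zworski [8] recently obtained a sequence of bouncing-ball eigenfunctions for almost every stretched stadium. Regular-to-chaotic tunneling rates have been predicted by nonrigorous methods [9,10]; see [11] for a review.

For the system of Ref. [2], we prove a splitting that holds for *all* classical parameters and *every* eigenstate, with an exponential rate that we show to be exact. The exceptional parameter is instead Planck's constant. To our knowledge, no result of this strength has been published for a mixed system.

In the mushroom billiard, separation of variables gives very accurate regular quasimodes. That is not available here: the particle reflects with a phase that depends on the oscillator's position, so the quantum problem has small divisors even though the island is exactly integrable. (Reflection phases have a similar effect in optical cavities [12].) We show that the equation for the oscillator's quantum number is locally a Maryland model, to which we apply the conjugation of Refs. [13,14]. We then exclude double resonances, as in the theory of Anderson localization [15], by varying a parameter in the spirit of Hassell [16] and Gomes [7].

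We first describe the classical and quantum systems. We then treat avoided crossings, followed by localization and tunneling. Two appendices contain the longer estimates.

## II. The Classical System

The Hamiltonian is
$$H=\tfrac12(p^2+\Pi^2+\Phi^2)-\alpha\Phi\chi(q),$$
where $q$ lies on a ring of length $2+L$ and $\chi$ is the indicator of the interaction region $[0,2]$. Put $\lambda=\alpha^2/2$ and $X=\Phi-\alpha$, and define the oscillator actions
$$A=\tfrac12(\Pi^2+X^2),\qquad B=\tfrac12(\Pi^2+\Phi^2)=A+\lambda+\alpha X .$$
Then
$$H=\tfrac12p^2+\chi\,(A-\lambda)+(1-\chi)B. \tag{1}$$

On the circle $A=J$, the action $B$ equals
$$B_J(\theta)=J+\lambda-\alpha\sqrt{2J}\cos\theta .$$
It ranges over $\Sigma(J)=[x_-(J),x_+(J)]$, where $x_\pm(J)=\frac12(\alpha\pm\sqrt{2J})^2$. At energy $E\in(0,\lambda)$, the particle can leave the interaction region only if $B\le E$. It is therefore trapped when
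$$J<I_*(E):=\tfrac12\big(\alpha-\sqrt{2E}\big)^2 .$$
Each such $J$ labels an invariant torus with $|p|=p_E(J):=\sqrt{2(E+\lambda-J)}$. These tori form the *island*, called Void I in [3]. We call the rest of the energy surface the *sea*, although it can contain further islands.

For complex $\zeta$ and for $x,I\in[0,\lambda]$, define
$$\rho(J,\zeta)=\operatorname{Re}\operatorname{arccosh}\frac{J+\lambda-\zeta}{\alpha\sqrt{2J}}\ge0,\qquad S(x,I)=\int_I^\lambda\rho(J,x)\,dJ .$$
The function $\rho(J,\cdot)$ vanishes exactly on $\Sigma(J)$. Thus $S(E,I)=0$ for $I\ge I_*(E)$, and we also set $S=0$ for $I>\lambda$. Inside the island, differentiation in $I$ verifies that
$$S(E,I)=\tfrac12\sqrt{(I+\lambda-E)^2-4\lambda I}-I\rho(I,E)-E\rho(E,I). \tag{2}$$
This is the familiar Franck–Condon exponent for two displaced oscillators.

## III. The Quantum System

We set $p=-ih\partial_q$ and $\Pi=-ih\partial_\Phi$. In the units of [3], $h$ is $\hbar$ divided by the product of the particle's mass, the oscillator's frequency, and the squared half-length of the interaction region. The computations in [2] use $h=1$, whereas we let $h\to0$.

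We work in one parity sector at a time, and an *eigenstate* is always normalized and of definite parity. The distance $s$ from the center of the interaction region lies in $[0,1+\ell]$, where $\ell=L/2$. Both ends carry Neumann conditions (even states) or Dirichlet conditions (odd states). We call $s<1$ the *interior* and $s>1$ the *exterior*.

Fix $\alpha>0$, $L_0>0$, and a compact interval $\mathcal E\subset(0,\lambda)$. Throughout, $L\ge L_0$ and $h$ is small. Positive constants $C,c$ may depend on $\mathcal E$, on $L_0$, and (locally uniformly) on $\alpha$. They do not depend on $L$ unless $L$ is declared fixed.

Let $e_n$ be the eigenvectors of $A$, with eigenvalues $J_n=h(n+\frac12)$. We choose signs so that $X=-\sqrt{h/2}\,(\hat a+\hat a^\dagger)$, where $\hat a$ is the lowering operator. Then
$$(Bf)_n=(J_n+\lambda)f_n-t_nf_{n-1}-t_{n+1}f_{n+1},\qquad t_n=\alpha\sqrt{hn/2}.$$
Write $\psi=\sum_n\psi_n(s)e_n$, and let $\nu_n$ be the $L^2$ norm of $\psi_n$ over the exterior. By (1), only neighboring values of $n$ are coupled, and only in the exterior. In the interior, an eigenstate has components
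$$\psi_n(s)=\xi_n\cos\big(p_E(J_n)s/h-\sigma\big),\qquad \sigma\in\{0,\pi/2\}, \tag{3}$$
whenever $J_n\le\lambda$.

For an interval $\Lambda$ of integers, let $H_\Lambda$ and $B_\Lambda$ be the compressions of $H$ and $B$ to $n\in\Lambda$. Since $B-\frac h2=\frac12(\alpha-\sqrt{2h}\,\hat a)^\dagger(\alpha-\sqrt{2h}\,\hat a)$, we have
$$x_-(J_n)\le B_{[0,n]}\le x_+(J_n)+h\qquad(J_n\le\lambda). \tag{4}$$

Suppose that $\phi$ is a normalized eigenvector of $H_{[0,n]}$ whose eigenvalue $E$ is near $\mathcal E$, and that $J_n\le I_*(E)-\delta$. By (3), $\phi(1)$ and $h\phi'(1)$ are bounded. Integration by parts gives $\langle\phi,(B-E)\phi\rangle_{\rm ext}\le Ch$, and (4) gives $B_{[0,n]}-E\ge c\delta$. Hence
$$\|\phi\|_{\rm ext}^2\le Ch/\delta, \tag{5}$$
with $C$ independent of $\delta$.

## IV. Avoided Crossings

Given $\eta\in(0,\frac12)$ and $E\in\mathcal E$, call an action $J$ *good* if $\eta\le J\le I_*(E)-\eta$ and
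$$\big|\sin\big(j/p_E(J)\big)\big|\ge\eta j^{-2}\qquad\text{for all integers }j\ge1 .$$
The derivative of $1/p_E$ is bounded above and below on the island. The actions in $[0,I_*(E)]$ that are not good therefore have measure at most $C\eta$.

Set $N=\lfloor h^{-1/5}\rfloor$ and $M=\lceil h^{-3/20}\rceil$. A *block* is a set of $N$ consecutive integers $\{n,\dots,n+N-1\}$. It is good if $[hn,h(n+N)]$ contains a good action $\bar J$.

**Lemma 1.** *Fix $\eta$ and let $h$ be small. Take an eigenstate with $E\in\mathcal E$ and a good block, and put $\gamma=(1-\eta)\rho(\bar J,E)$. There is an integer $n_*$ with the following property. If $[a,b]$ lies in the block at distance greater than $M$ from $n_*$, then for all $k\in[a,b]$,*
$$\nu_k\le h^{-1}\Big[e^{-\gamma(k-a)}(\nu_{a-1}+\nu_a)+e^{-\gamma(b-k)}(\nu_b+\nu_{b+1})\Big]. \tag{6}$$

We prove the lemma in Appendix I. Its first consequence has no exceptional parameters.

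**Theorem 1.** *Fix $\delta>0$. Let $\psi$ be an eigenstate with $E\in\mathcal E$, let $0\le I_1\le I_2-\delta$ with $I_2\le I_*(E)$, and put*
$$w=\min\big(\|1_{A\le I_1}\psi\|^2,\ \|1_{A\ge I_2}\psi\|^2\big).$$
*Let $\Delta$ be the distance from $E$ to the nearest other level of the same parity, with $\Delta=0$ if $E$ is degenerate in that sector. For all small $h$ and all $L\ge L_0$,*
$$\Delta\sqrt w\le\exp(-c_\delta h^{-1/5}).$$

*Proof.* For small $\eta$, the middle half of $[I_1,I_2]$ contains a good action. A block containing it has a subinterval of length at least $N/3$ to which Lemma 1 applies. At the middle of that subinterval, $\nu_k+\nu_{k+1}\le e^{-c_\delta N}$.

Split $\psi=\psi^-+\psi^+$ into the parts with $n\le k$ and $n>k$. Then $\|(H-E)\psi^\pm\|\le Ce^{-c_\delta N}$. If $w>0$, the unit vector
$$\phi=\frac{\|\psi^+\|}{\|\psi^-\|}\psi^--\frac{\|\psi^-\|}{\|\psi^+\|}\psi^+$$
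is orthogonal to $\psi$. Hence $\Delta\le\|(H-E)\phi\|\le Ce^{-c_\delta N}/\sqrt w$. ∎

The mean level spacing is of order $h^2/(1+L)$. Thus, as $\alpha$ varies at fixed $L$, a state can have appreciable weight both inside the island and in the sea only at a superpolynomially sharp crossing. The same is true of a state shared between two separated tori.

## V. Husimi Distributions

### A. Localization on Tori

**Theorem 2.** *For every $\alpha>0$ and $L\ge L_0$, there is a set $\mathcal X$ of values of the Planck constant with*
$$|\mathcal X\cap(0,h)|\le C(1+L)\exp(-h^{-1/11})$$
*such that the following holds for $h\notin\mathcal X$. Every eigenstate with $E\in\mathcal E$ has a center $I\in[0,I_*(E)]$ for which*
$$\|1_{A\ge J}\psi\|\le e^{-[S(E,I)-S(E,J)-o(1)]/h}\qquad(J\ge I), \tag{7}$$
$$\|1_{A\le J}\psi\|\le e^{-[S(E,J)-S(E,I)-o(1)]/h}\qquad(J\le I). \tag{8}$$
*The $o(1)$ terms tend to zero with $h$, uniformly in $\psi$, $J$, and $L$.*

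*Proof.* **Level velocities.** In the basis $e_n$,
$$H=-\tfrac{h^2}2\partial_s^2+A-\lambda+(1-\chi)(2\lambda+\alpha X),$$
where $A$ is proportional to $h$ and $X$ to $\sqrt h$. Therefore
$$h\,\partial_hH=2H+2\lambda-G,\qquad G=A+(1-\chi)\big(4\lambda+\tfrac32\alpha X\big). \tag{9}$$
In the exterior, $G\ge\frac12X^2+\frac32\alpha X+4\lambda\ge\frac74\lambda$. It follows that
$$G\ge J_{n'}\quad\text{on the subspace }n\ge n',\quad\text{provided }J_{n'}\le\lambda. \tag{10}$$
We also have $0\le G\le C(H+C)$. The ordered eigenvalues of each $H_\Lambda$ are locally Lipschitz in $h$ and obey the Hellmann–Feynman formula almost everywhere. In particular, $|h\,\partial_hE|\le C$ for bounded eigenvalues.

**The exceptional set.** Put $\tau=\exp(-h^{-1/10})$. A small $h$ belongs to $\mathcal X$ if, in one of the parity sectors, there are eigenvalues $E^-$ of $H_{[0,n]}$ and $E^+$ of $H_{[n',\infty)}$ with
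$$\operatorname{dist}(E^-,\mathcal E)\le h,\qquad J_n+h^{1/3}\le J_{n'}\le I_*(E^-),\qquad |E^--E^+|\le\tau. \tag{11}$$

Cover $[h_0/2,h_0]$ by $O(h_0^{-1})$ intervals of length $h_0^2$. Fix $n$, $n'$, and the indices of $E^\pm$, and consider an interval on which (11) holds somewhere. Across this interval, $E^\pm$, $J_n$, and $J_{n'}$ change by $O(h)$. Equation (5), with $\delta=\frac12h^{1/3}$, gives $\langle G\rangle\le J_n+Ch^{2/3}$ in the state belonging to $E^-$. Equations (9) and (10) then give
$$h\,\partial_h(E^--E^+)\ge2(E^--E^+)+J_{n'}-J_n-Ch^{2/3}\ge\tfrac14h^{1/3}$$
almost everywhere on the interval. Hence (11) holds on a subset of measure at most $C\tau(h_0)$.

There are $O(h_0^{-2})$ pairs $(n,n')$. The number of relevant indices is $O(h_0^{-2})$ for $E^-$ and $O((1+L)h_0^{-2})$ for $E^+$. The first count follows from (4) and Neumann bracketing at $s=1$, and the second from $H\ge\frac12p^2+\frac12B-\alpha^2$. Thus
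$$|\mathcal X\cap[h_0/2,h_0]|\le C(1+L)h_0^{-7}\tau(h_0).$$
Summing over dyadic intervals proves the measure bound.

**The center.** Let $h\notin\mathcal X$. Define $I$ as the smallest $J_n\le I_*(E)$ for which $H_{[0,n]}$ has an eigenvalue within $\tau/2$ of $E$. If there is none, put $I=I_*(E)$.

When $I+h^{1/3}\le J_n\le I_*(E)-h^{1/3}$, the operator $H_{[n,\infty)}$ has no eigenvalue within $\tau/2$ of $E$, since otherwise (11) would hold. Put $T(n)=\|1_{A\ge J_n}\psi\|$. Projecting the eigenvalue equation and inverting the compressed operators, we obtain
$$T(n)\le C\tau^{-1}\nu_{n-1}\qquad\big(I+h^{1/3}\le J_n\le I_*(E)-h^{1/3}\big), \tag{12}$$
$$\|1_{A\le J_n}\psi\|\le C\tau^{-1}\nu_{n+1}\qquad(J_n<I). \tag{13}$$

**Decay.** Fix $\eta$, and take $[a,b]$ as in Lemma 1 with $J_a\ge I+h^{1/3}$. Suppose that $b-a\ge M$, and set $k=b-M$. Since $T$ is nonincreasing, (6) and (12) give
$$T(k+1)\le\frac C{h\tau}\Big[e^{-\gamma(k-a)}T(a-1)+e^{-\gamma M}T(k+1)\Big].$$
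We have $\gamma\ge c_\eta$ and $M\gg\log(1/h\tau)$, so the last term can be absorbed on the left. This yields
$$T(b)\le e^{-\gamma(b-a)+C_\eta M}\,T(a-1),$$
which holds trivially when $b-a<M$.

Deleting the sites within distance $M$ of $n_*$ leaves at most two such intervals in a good block. Across the block, $T$ therefore drops by a factor $e^{-\gamma N+C_\eta M}$. Across any other block, it does not increase.

Now tile the integers by blocks. Those in the island that are not good cover actions of measure at most $C\eta$. Moreover, $\rho(\cdot,E)$ is integrable uniformly in $E$, and $M/N\to0$. Letting $h\to0$ and then $\eta\to0$, we obtain
$$\|1_{A\ge J'}\psi\|\le e^{-[S(E,J)-S(E,J')-o(1)]/h}\,\|1_{A\ge J}\psi\|\qquad(I\le J\le J'). \tag{14}$$
This contains (7). The same argument toward decreasing $n$, with (13) and $k=a+M$, gives (8). ∎

If $I\le I_*(E)-\delta$ for a fixed $\delta>0$, we call the state *regular*. By (7) and (8), its action concentrates at $I$. The argument for (5), applied to $1_{A\le I+\delta/2}\psi$, shows that its exterior probability is $O(h)$. By (3), its Husimi distribution thus concentrates on the single torus $A=I$. Every other state has exponentially small weight on $A\le I_*(E)-2\delta$. Regular states occur in the number that Percival predicted.

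**Corollary.** *Fix $L$, $[E',E'']\subset\mathcal E$, and $0<I_0<I_*(E'')$. For $h\notin\mathcal X$, the number of states in an orthonormal eigenbasis with $E\in[E',E'']$ and $I\le I_0$ is*
$$(2\pi h)^{-2}\big[\operatorname{vol}\{E'\le H\le E'',\ A\le I_0\}+o(1)\big].$$

*Proof.* Suppose that $J_n<I_*(E)$. In Dirichlet–Neumann bracketing at $s=1$, the exterior contributes no eigenvalues of $H_{[0,n]}$ below $E$, by (4). The number below $E$, for both parities together, is therefore
$$\frac2{\pi h^2}\int_0^{J_n}p_E(J)\,dJ+O(h^{-1})=\frac{\operatorname{vol}\{H\le E,\ A\le J_n\}}{(2\pi h)^2}+O(h^{-1}).$$

First take $J_n=I_0+\delta+O(h)$, with $\delta$ small. By (7), the $O(h^{-2})$ states being counted project to quasimodes of $H_{[0,n]}$ that are orthonormal and exact up to exponentially small errors. Their number is thus at most the number of eigenvalues of $H_{[0,n]}$ in $[E'-\delta,E''+\delta]$.

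Next take $J_n=I_0-\delta+O(h)$. By (5), each eigenvector of $H_{[0,n]}$ with eigenvalue in $[E'+\delta,E''-\delta]$ is an $O(h^{1/2})$ quasimode of $H$. The sum of $\|1_{A\le J_n}\psi\|^2$ over eigenstates in $[E',E'']$ is therefore at least $1-O(h)$ times the number of these eigenvectors. By (8), states with $I>I_0$ contribute exponentially little to this sum. Letting $\delta\to0$ completes the proof. ∎

### B. The Exact Tunneling Exponent

Let $\mathcal P_d$ be the probability of finding the particle at distance at least $d$ from the interaction region.

**Theorem 3.** *Fix $L$, $d\in(0,L/2)$, and $\delta>0$. For $h\notin\mathcal X$, every eigenstate with $E\in\mathcal E$ and $I\le I_*(E)-\delta$ satisfies*
$$\mathcal P_d=e^{-2[S_d+o(1)]/h},\qquad S_d=\min_{E\le x\le\lambda}\Big[S(x,I)+d\sqrt{2(x-E)}\Big],$$
*uniformly in the state. In particular, $S_d$ equals the explicit action (2) when*
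$$d\ge d_0:=\sup_{E<x\le\lambda}\frac{S(E,I)-S(x,I)}{\sqrt{2(x-E)}}.$$
*If $L/2>d_0+\delta$, then (7) is an equality, up to the $o(1)$ term, for each fixed $J\in(I,I_*(E))$.*

The number $d_0$ is finite because $S(\cdot,I)$ is Lipschitz on $[E,\lambda]$. We prove the theorem in Appendix II. Its lower bound shows that cancellations never change the exponent of a regular state.

### C. Dependence on the Ring Length

The bounds in Theorems 1 and 2 are uniform in $L$, which enters only through the size of $\mathcal X$. The relative measure of $\mathcal X$ near $h$ remains negligible for all $L\le\exp(h^{-1/12})$. The growth of regular–chaotic mixing with $L$ seen at $h=1$ in Ref. [2] therefore does not persist semiclassically in this range. For much longer rings, one expects the island to be flooded [17]. We do not prove that here.

## VI. Conclusions

For every coupling strength and ring length, and for $h$ outside a superpolynomially small set, each eigenstate at energies in $\mathcal E$ concentrates on one torus of the island or avoids the island's interior. The regular states have the density given by phase-space volume, and they tunnel with an exactly determined exponent. For every small $h$, mixing between the island and the sea requires a superpolynomially small gap.

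Our results are asymptotic, so they make no assertion about $h=1$. They also do not describe how the remaining states spread within the sea. That part of Percival's picture depends on ergodic properties of the classical system that we have not addressed.

## Appendix I: Proof of Lemma 1

Constants in this appendix may depend on $\eta$. Let $\mathcal R$ denote the bracket in (6). Let $\phi$ and $\xi$ be the restrictions of $(\psi_n)$ and $(\xi_n)$ to $[a,b]$, extended by zero to $\mathbb Z$. Put $u=\phi(1)$ and $v=h\phi'(1)$.

We use the norm
$$\|f\|_W^2=\sum_nW_n^2|f_n|^2,\qquad W_n=e^{-\gamma|n-k|},$$
integrated over the exterior when $f$ depends on $s$. We identify a sequence with $\sum f_ne^{in\theta}$. A periodic function that is holomorphic and bounded by $K$ in a strip $|\operatorname{Im}\theta|<\gamma+c$ acts by convolution. By Young's inequality, its operator norm is at most $CK$.

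**The exterior.** Freezing the coefficients at $\bar J$ gives
$$-\tfrac{h^2}2\phi''+(B_{\bar J}(\theta)-E)\phi=F,\qquad\|F\|_W\le C\big(hN\|\phi\|_W+\mathcal R\big). \tag{15}$$
The term $\mathcal R$ accounts for the cuts at $a$ and $b$. Multiply by $W_n^2\bar\phi_n$, sum, integrate, and take real parts. The term containing $B_{\bar J}-E$ is at least
$$\big(\bar J+\lambda-E-\alpha\sqrt{2\bar J}\cosh\gamma\big)\|\phi\|_W^2\ge c\|\phi\|_W^2 .$$
By (3), the boundary term is at most $Ch\|\xi\|_W^2$. Hence
$$\|\phi\|_W\le C\big(h^{1/2}\|\xi\|_W+\mathcal R\big). \tag{16}$$

Put $\kappa(\theta)=\sqrt{2(B_{\bar J}(\theta)-E)}$. In the strip $|\operatorname{Im}\theta|<(1-\eta/2)\rho(\bar J,E)$, this function is holomorphic and bounded, and $\operatorname{Re}\kappa\ge c$. Integrate (15) against
$$Y=\frac{\cosh[\kappa(1+\ell-s)/h]}{\cosh(\kappa\ell/h)},$$
using $\sinh$ for odd states. In the strip, $|Y|\le Ce^{-c(s-1)/h}$ and $-hY'(1)=\kappa+O(e^{-c/h})$. Green's identity reads
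$$v-hY'(1)u=\frac2h\int_1^{1+\ell}YF\,ds .$$
Together with (15) and (16), it gives
$$\|v+\kappa u\|_W\le C\big(hN\|\xi\|_W+h^{-1/2}\mathcal R\big). \tag{17}$$

**The interior.** Put $\bar p=p_E(\bar J)$ and $\omega=1/\bar p$, and define
$$\beta_n=\bar p/h-\sigma-\omega(J_n-\bar J)/h .$$
Taylor expansion in (3) gives
$$u_n=\xi_n[\cos\beta_n+O(hN^2)],\qquad v_n=-\bar p\,\xi_n[\sin\beta_n+O(hN^2)].$$
Let $D=\operatorname{diag}(e^{i\beta_n})$ and $f=D^{-1}\xi$. Up to errors of norm $O(hN^2)\|\xi\|_W$,
$$2(v+\kappa u)=(\kappa+i\bar p)D^2f+(\kappa-i\bar p)f .$$
Define the reflection phase $\vartheta$ by $2i\vartheta=\log(\kappa+i\bar p)-\log(\kappa-i\bar p)$. Since $\operatorname{Re}\kappa\ge c$, it is periodic, holomorphic, and bounded in the strip. It is real for real $\theta$. Equation (17) becomes
$$\|D^2f+e^{-2i\vartheta}f\|_W\le C\big(hN^2\|\xi\|_W+h^{-1/2}\mathcal R\big). \tag{18}$$
This is the Maryland equation in the form used in [13,14].

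**Conjugation.** Let $\vartheta_j$ be the Fourier coefficients of $\vartheta$, and put
$$g(\theta)=\sum_{j\ne0}\frac{\vartheta_j\,e^{ij\theta}}{1-e^{-2ij\omega}} .$$
Because $\bar J$ is good, $g$ is holomorphic and bounded for $|\operatorname{Im}\theta|<(1-3\eta/4)\rho(\bar J,E)$. It satisfies $\vartheta(\theta)=\vartheta_0+g(\theta)-g(\theta-2\omega)$.

Up to a constant phase, $D^2$ replaces $\theta$ by $\theta-2\omega$. Writing $f=e^{2ig}y$, we therefore have
$$D^2f+e^{-2i\vartheta}f=e^{2ig(\theta-2\omega)}\big(D^2+e^{-2i\vartheta_0}\big)y .$$
The last operator is diagonal, with entries of modulus $2|\cos(\beta_n+\vartheta_0)|$.

Call $n$ *resonant* if $|\cos(\beta_n+\vartheta_0)|<\eta/(20N^2)$. Two resonant sites satisfy $|\sin((n-n')\omega)|<\eta/(10N^2)$, so they are more than $3N$ apart. Thus at most one lies within distance $M$ of the block. Let $n_*$ be that site, or any integer if there is none.

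All sites within distance $M$ of $[a,b]$ are nonresonant. On these sites, the norm of $y$ is at most $CN^2$ times the right side of (18). On the remaining sites, it is at most $Ce^{-cM}\|f\|_W$. Indeed, $f$ is supported in $[a,b]$, and the Fourier coefficients of $e^{-2ig}$ are $O(e^{-(\gamma+c)|j|})$. Consequently,
$$\|\xi\|_W=\|f\|_W\le C\|y\|_W\le C\big(hN^4+e^{-cM}\big)\|\xi\|_W+CN^2h^{-1/2}\mathcal R .$$
Since $hN^4\to0$, we can absorb the first term. Equation (16) now gives $\nu_k\le\|\phi\|_W\le CN^2\mathcal R\le h^{-1}\mathcal R$. ∎

## Appendix II: Proof of Theorem 3

Let $|m\rangle$ be the eigenvectors of $B$, with eigenvalues $x_m=h(m+\frac12)$, and put $\hat\psi_m(s)=\langle m|\psi(s)\rangle$.

**Overlaps.** The three-term recurrence for $B$ gives
$$\langle m|e_n\rangle=\langle m|e_0\rangle\,Q_n(x_m),\qquad Q_n(\zeta)=\frac{\det(B_{[0,n-1]}-\zeta)}{t_1\cdots t_n},\quad Q_0=1 .$$
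Define the continuous function $U(J,\zeta)=\int_0^J\rho(J',\zeta)\,dJ'$. Uniformly for $J_n\le\lambda$ and bounded $\zeta$,
$$h\log|Q_n(\zeta)|\le U(J_n,\zeta)+o(1), \tag{19}$$
with equality when $\zeta$ stays a positive distance from $\Sigma(J_n)$.

These are standard asymptotics for slowly varying recurrences [18], and we recall the argument. Expanding traces of powers gives
$$h\operatorname{tr}\varphi(B_{[0,n-1]})=\int_0^{J_n}\!\int_0^{2\pi}\varphi(B_J(\theta))\,\frac{d\theta}{2\pi}\,dJ+o(1)$$
for polynomials $\varphi$, and hence for continuous $\varphi$. In addition,
$$\int_0^{2\pi}\log|B_J(\theta)-\zeta|\,\frac{d\theta}{2\pi}=\log\big(\alpha\sqrt{J/2}\big)+\rho(J,\zeta). \tag{20}$$
The first term on the right cancels the contribution of the $t_j$. Away from $\Sigma(J_n)$, we can take $\varphi=\log|\cdot-\zeta|$, by (4). In general, truncating the logarithm from below and applying Dini's theorem gives the uniform inequality.

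The numbers $|\langle m|e_0\rangle|^2$ form a Poisson distribution with mean $\lambda/h$. By Stirling's formula, they equal $e^{-2[S(x_m,0)+o(1)]/h}$ for $x_m\le\lambda$. Since $U(J,x)=S(x,0)-S(x,J)$, we obtain
$$|\langle m|e_n\rangle|\le e^{-[S(x_m,J_n)-o(1)]/h}\qquad(x_m,J_n\le\lambda), \tag{21}$$
with equality when $x_m$ stays a positive distance below $x_-(J_n)$.

**Upper bound.** For $E\le x\le\lambda$, we have $\rho(J,x)\le\rho(J,E)$. Therefore
$$S(x,I)\le S(x,J)+|S(E,I)-S(E,J)|,\qquad S(x,I)\le S(E,I).$$
Apply (7), (8), and (21) to each component with $J_n\le I_*(E)$, and apply (7) to the remainder. This gives
$$\|1_{B\le x}\psi\|\le e^{-[S(x,I)-o(1)]/h}\qquad(E\le x\le\lambda). \tag{22}$$

If $x_m>E$, then in the exterior $\hat\psi_m$ is a multiple of the $\cosh$ or $\sinh$ of $\kappa_m(1+\ell-s)/h$, where $\kappa_m=\sqrt{2(x_m-E)}$. The fraction of its exterior probability that lies beyond distance $d$ is at most $4e^{-2\kappa_md/h}$. It is at least $ce^{-2\kappa_md/h}$ when $\kappa_m$ is bounded away from zero. Summing separately over $x_m\le E$, over $E<x_m\le\lambda$, and over $x_m>\lambda$ proves the upper bound on $\mathcal P_d$.

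**Lower bound.** By compactness, it suffices to consider a sequence $h\to0$ along which the energy and center converge. We denote the limits by $E$ and $I$, so that $I<I_*(E)$.

We claim that for every $x\in(E,x_-(I))$ and all $\epsilon,r>0$, for small $h$ there is an $m$ with
$$|x_m-x|\le r,\qquad\|\hat\psi_m\|_{\rm ext}\ge e^{-[S(x,I)+\epsilon]/h}. \tag{23}$$
This suffices, because $S(x,I)=0$ for $x\ge x_-(I)$, so $S_d$ is the infimum over such $x$. Suppose that (23) fails along a subsequence. It then also fails for every smaller $r$.

*Step 1: A scalar sequence.* By Theorem 2, the component of largest norm has $J_n\to I$ and $\|\psi_n\|\ge ch^{1/2}$. Equation (3), the Sobolev inequality on $[1,1+h]$, and the exterior equation give
$$\|\psi_n\|\le Ch^{-1/2}(\nu_{n-1}+\nu_n+\nu_{n+1}).$$
Hence there is an index $n_1$ with $J_{n_1}\to I$ and $\nu_{n_1}\ge ch$. Put
$$z_n=\langle\psi_{n_1},\psi_n\rangle_{\rm ext}/\nu_{n_1}.$$
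Then $z_{n_1}\ge ch$, $|z_n|\le\nu_n$, and $|\langle m|z\rangle|\le\|\hat\psi_m\|_{\rm ext}$. Define
$$Z(\zeta)=\sum_{J_n\le I_*(E)}z_n\frac{Q_n(\zeta)}{Q_{n_1}(\zeta)} .$$

*Step 2: A bound in the complex plane.* Let $K=[x,x_+(I)]$. For $\zeta\in K$ and $I\le J<I_*(E)$, we have $\rho(J,\zeta)<\rho(J,E)$. By (20), the difference $\rho(J,\zeta)-\rho(J,E)$ is upper semicontinuous, and it extends in this way to $J=0$, where it is negative on $K$ if $I=0$. It is therefore at most $-c$ for $J$ near $I$ and complex $\zeta$ near $K$.

For larger $J$ we use the continuity of $U$. We obtain $r_1,c_1>0$ such that
$$U(J,\zeta)-U(I,\zeta)\le S(E,I)-S(E,J)-c_1(J-I)$$
whenever $\operatorname{dist}(\zeta,K)<r_1$ and $I\le J\le I_*(E)$. Let $\Omega$ be this neighborhood of $K$ with $\Sigma(I)$ removed; it is connected. On compact subsets of $\Omega$, Theorem 2 and (19) give
$$|z_nQ_n/Q_{n_1}|\le e^{[o(1)-c_1\max(J_n-I,0)]/h}. \tag{24}$$
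Thus $Z$ is holomorphic near each such subset for small $h$, and $|Z|\le e^{o(1)/h}$ there.

*Step 3: Propagation of smallness.* By (7),
$$\langle m|z\rangle=\langle m|e_{n_1}\rangle Z(x_m)+O\big(e^{-[S(E,I)-o(1)]/h}\big).$$
We have $S(x,I)<S(E,I)$, and equality holds in (21) near $x$. The failure of (23) thus gives $|Z(x_m)|\le e^{-c_2/h}$ for $|x_m-x|\le r$. The constant $c_2>0$ can be kept fixed as $r$ decreases.

Interpolate $Z$ at these $k=2r/h+O(1)$ equally spaced points. On the disk $|\zeta-x|\le r$, the Lagrange polynomial is at most $C^ke^{-c_2/h}$, with $C$ an absolute constant. Hermite's formula on a fixed circle of radius $r_2$ about $x$ in $\Omega$ bounds the remainder by $e^{o(1)/h}[2r/(r_2-r)]^k$. For small fixed $r$, both terms are exponentially small.

We now apply Hadamard's three-circles theorem along chains of disks, using $|Z|\le e^{o(1)/h}$. It follows that $Z$ is exponentially small on every compact subset of $\Omega$.

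*Step 4: Recovery of $z_{n_1}$.* Choose a contour $\Gamma\subset\Omega$ that encircles $\Sigma(I)$. Take $\delta'>0$ so small that $\Gamma$ also encloses $\Sigma(I+2\delta')$ and $I+\delta'<I_*(E)$. Let $\tilde Z$ be the part of $Z$ with $n\le n_2$, where $J_{n_2}=I+\delta'+O(h)$. By (24), $\tilde Z$ is also exponentially small on $\Gamma$.

Put $\mathcal G=(\zeta-B_{[0,n_2]})^{-1}$, which is bounded on $\Gamma$ by (4). The recurrence gives $Q_n(B_{[0,n_2]})e_0=e_n$ for $n\le n_2$, and $\mathcal G_{n_1n_1}=Q_{n_1}(\zeta)\,\mathcal G_{n_10}$. Cauchy's formula therefore yields
$$z_{n_1}=\frac1{2\pi i}\oint_\Gamma\sum_{n\le n_2}z_nQ_n(\zeta)\,\mathcal G_{n_10}\,d\zeta=\frac1{2\pi i}\oint_\Gamma\tilde Z(\zeta)\,\mathcal G_{n_1n_1}\,d\zeta .$$
The right side is exponentially small, which contradicts $z_{n_1}\ge ch$. This proves (23), and with it the formula for $\mathcal P_d$.

**Sharpness of (7).** Choose $d\in(d_0,L/2)$, so that the minimum defining $S_d$ is attained only at $x=E$. For any $\epsilon>0$, the proof of the upper bound shows that all but an exponentially small fraction of $\mathcal P_d$ comes from $B\le E+\epsilon$.

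Given $\delta'>0$, choose $\epsilon$ so that $S(E+\epsilon,I_*(E)-\delta')>0$. By (21), the subspaces $B\le E+\epsilon$ and $A\le I_*(E)-\delta'$ are then orthogonal up to exponentially small errors. Hence
$$\|1_{A\ge I_*(E)-\delta'}\psi\|^2\ge\tfrac12\mathcal P_d=e^{-2[S(E,I)+o(1)]/h}.$$
Inserting this into (14) with $J'=I_*(E)-\delta'$, and letting $\delta'\to0$, gives the reverse of (7). ∎

## References

1. I. C. Percival, J. Phys. B **6**, L229 (1973).
2. T. Mainiero and M. A. Porter, Chaos **17**, 043130 (2007); arXiv:nlin/0702025.
3. S. De Bièvre, P. E. Parris, and A. Silvius, Physica D **208**, 96 (2005).
4. J. Marklof and S. O'Keefe, Nonlinearity **18**, 277 (2005).
5. J. Galkowski, J. Spectr. Theory **4**, 65 (2014).
6. S. Gomes and A. Hassell, "Semiclassical scarring on tori in KAM Hamiltonian systems," arXiv:1811.11346.
7. S. P. Gomes, Nonlinearity **31**, 4108 (2018); arXiv:1504.07332.
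8. Z. Li and M. Zworski, "Bouncing-ball modes in ergodic billiards," arXiv:2609.36501.
9. A. Bäcker *et al.*, Phys. Rev. Lett. **100**, 174103 (2008).
10. N. Mertig, S. Löck, A. Bäcker, R. Ketzmerick, and A. Shudo, "Complex paths for regular-to-chaotic tunneling rates," arXiv:1207.0985.
11. A. Shudo, "Chaos and quantum tunneling," arXiv:2604.12926.
12. J. Unterhinninghofen, J. Wiersig, and M. Hentschel, Phys. Rev. E **78**, 016201 (2008).
13. D. R. Grempel, S. Fishman, and R. E. Prange, Phys. Rev. Lett. **49**, 833 (1982).
14. A. L. Figotin and L. A. Pastur, Commun. Math. Phys. **95**, 401 (1984); B. Simon, Ann. Phys. (N.Y.) **159**, 157 (1985).
15. J. Fröhlich, F. Martinelli, E. Scoppola, and T. Spencer, Commun. Math. Phys. **101**, 21 (1985).
16. A. Hassell, Ann. of Math. **171**, 605 (2010).
17. A. Bäcker, R. Ketzmerick, and A. G. Monastra, Phys. Rev. Lett. **94**, 054102 (2005).
18. A. B. J. Kuijlaars and W. Van Assche, J. Approx. Theory **99**, 167 (1999).
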